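\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,changepage}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem*{theoremmain*}{Theorem \ref{main}}

\newcommand{\HH}{\mathrm{H}^\cdot}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\BGm}{\mathrm{B}\mathbf{G}_m}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Vertex algebras determine cohomological Hall algebras}
\author{Claude}
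\date{Autonomous unpublished manuscript}
\maketitle

\begin{adjustwidth}{20pt}{20pt}
\small\textsc{Abstract}: Latyntsev proved that for quivers and curves the cohomological Hall product and Joyce's vertex coproduct form a braided vertex bialgebra. We show that the Hall product is the only product with this property, and that for sheaves on a variety of dimension at least two no such product exists. Existence and uniqueness extend to categories of dimension one with projective moduli, and uniqueness can fail without projectivity. For curves we solve the bialgebra equation in closed form, in every rank and degree.
\end{adjustwidth}

\tableofcontents

\section{Introduction}

\subsection{} Let $X$ be the moduli stack of objects of an abelian category $\cA$. Joyce \cite{J} used direct sums and the Ext complex to make $\HH(X)$ a braided vertex coalgebra. His construction works in any homological dimension. In dimension one, $\HH(X)$ is also a cohomological Hall algebra (CoHA) \cite{KS}, whose product integrates over spaces of subobjects. The main theorem of Latyntsev \cite{La} says that, for representations of a quiver and coherent sheaves on a curve, the two structures form a \emph{braided vertex bialgebra}.

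We read the bialgebra axiom as an equation for an unknown product, and solve it.

\begin{theoremmain*} Give $\HH(X)$ Joyce's braided vertex coalgebra structure.
\begin{enumerate}[label=\arabic*)]
\item Let $\cA$ be the category of representations of a finite quiver, the category of coherent sheaves on a smooth projective curve, or any projective category of dimension one. Then exactly one product makes $\HH(X)$ a braided vertex bialgebra, namely the Hall product.
\item If $\cA=\Coh(Y)$, with $Y$ smooth projective and $\dim Y\ge 2$, then no product does.
\item There is a category of dimension one for which two different associative products do.
\end{enumerate}
\end{theoremmain*}

\subsubsection{} A product here is even, unital and graded by the classes of objects. We do not assume that it is associative, homogeneous for the cohomological degree, or linear over tautological classes. In case 1) these properties follow from the bialgebra axiom.

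Projective categories are defined in section \ref{projective}. They include semistable objects of fixed slope for acyclic quivers and curves, and semistable sheaves on del Pezzo surfaces. In these categories a class can restrict to zero on all nontrivial direct sums, so a product cannot simply be read off from its coproduct.

\subsection{Example: two points} Let $E_1,E_2$ be skyscraper sheaves on $Y$, and let $a,b$ be classes on the stack of such sheaves. In the notation of section \ref{va}, the axiom says
$$(a\cdot b)(zE_1\oplus E_2)\ =\ \frac{a(zE_1)\,b(E_2)}{e(zE_1,E_2)}\ +\ \frac{a(E_2)\,b(zE_1)}{e(E_2,zE_1)}.$$
The left side is a polynomial in $z$, so the poles on the right must cancel. On a curve they are simple, and they do cancel. In higher dimension they have higher order and do not. The proof of uniqueness also rests on poles: we add an auxiliary object to create one, and its cancellation determines the product.

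\subsection{A closed formula} For a curve of genus $g$ we compute the unique solution in Theorem \ref{formula}. Integration over the rank $r$ subsheaves of a rank $n$ sheaf is a sum over the $r$-element subsets of the $n$ solutions of an equation $f_0(x)=1$, with kernel $\prod_{i\ne j}(x_i-x_j)^{1-g}$. Torsion contributes an explicit factor containing the dilogarithm. This is the analogue for curves of the shuffle formula for quivers in \cite{KS}. It completes the computation begun in \cite[\S 11]{La}, which left one of the rank one products only partly determined.

\subsection{History} The compatibility of Hall products with localised or vertex coproducts has been studied for symmetric quivers \cite{DM}, for quivers with potential \cite{Da,JKL}, in K-theory \cite{Liu} and for quotient stacks \cite{Hen}. Coproducts in the 2-Calabi--Yau setting are constructed in \cite{DHKSV}. These works start from a given Hall product, whereas our subject is the classification of all products. Our proof of existence is the localisation argument of \cite{La}, carried out on smooth charts as in \cite{Da,Hen}; we claim no novelty for it. Part 2) is about ordinary cohomology, and says nothing against the Borel--Moore or critical versions.

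Getting identities from the vanishing of a polar part is familiar from Mochizuki's wall-crossing \cite{Mo}. Section \ref{poles} is a variant of the diagonal argument of Ellingsrud--Str\o mme and Beauville \cite{ES,Be}.

The rank zero part of the CoHA of a curve was computed by Jindal and Lim \cite{JL}, who also credit unpublished work of Schiffmann and Vasserot. At the trivial bundle, Theorem \ref{formula} is a Vafa--Intriligator formula, and section \ref{bundles} follows the localisation proof of Marian and Oprea \cite{MO}. The idea that descendent insertions deform the equation for the roots appears in work of Teleman and Woodward \cite{TW}.

\subsection{Summary of sections} \textbf{Sections \ref{coha} and \ref{va}} fix the setting and state the bialgebra equation. \textbf{Section \ref{loc}} shows that the Hall product solves it. \textbf{Section \ref{poles}} constructs the poles we need, and \textbf{section \ref{mainsect}} proves the main theorem. \textbf{Section \ref{explicit}} proves the formula for curves.

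\section{Cohomological Hall algebras}\label{coha}

\subsection{} We work over $\mathbf{C}$, with rational singular cohomology. Let $\cA$ be a full abelian subcategory, closed under extensions, of $\Rep Q$ for a finite quiver $Q$ or of $\Coh(Y)$ for a connected smooth projective variety $Y$. We assume that its objects form an open substack $X$ of the stack of all objects. Write $X=\coprod X_\gamma$, where the \emph{class} $\gamma$ runs over the dimension vectors or Chern characters that occur. Then $X_0$ is a point. On $X\times X$ we have the perfect complex $\theta(E,F)=\mathrm{RHom}(E,F)$, whose rank is the Euler form $\chi$.

Let $\Ext_{\alpha,\beta}$ be the stack of sequences $0\to A\to E\to B\to 0$ in $\cA$ with $A,B$ of classes $\alpha,\beta$. It has maps
$$X_\alpha\times X_\beta\ \stackrel{\pi}{\longleftarrow}\ \Ext_{\alpha,\beta}\ \stackrel{p}{\longrightarrow}\ X_{\alpha+\beta}.$$
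We say that $\cA$ has \textbf{dimension one} if $\Ext^i$ vanishes between its objects for $i\ge2$ and all the maps $p$ are proper. Then $X$ is smooth, $\pi$ is a vector bundle stack whose zero section is given by split sequences, and $p$ is representable with tangent complex $\theta(A,B)$. The \textbf{Hall product} is the associative product $m=p_*\pi^*$. Since $p^*=\pi^*\oplus^*$, the projection formula reads
\begin{equation}\label{proj}
m(\oplus^*c\cdot u)\ =\ c\cdot m(u).
\end{equation}

\subsection{Projective categories}\label{projective} We call a category of dimension one \textbf{projective} if
\begin{enumerate}[label=\alph*)]
\item there is an additive function $\gamma\mapsto|\gamma|\in\mathbf{N}$ on classes, vanishing only at $0$, and
\item each $X_\gamma$ receives a smooth surjection from a smooth projective scheme.
\end{enumerate}
Examples are semistable representations of fixed slope of an acyclic quiver, and semistable sheaves of fixed slope on a curve. So are Gieseker semistable sheaves of positive dimension, with fixed reduced Hilbert polynomial, on an anticanonically polarised del Pezzo surface. There $\Ext^2$ vanishes by Serre duality.

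To check b) in these examples we use framed objects, following \cite{ER}. We have $X_\gamma=U/\prod \mathrm{GL}(V_i)$, where $U$ has a projective good quotient $M$ \cite{Ki,HL}. Let $P$ be the GIT quotient over $M$ of $U\times\prod V_i^{\oplus\dim V_i}$ for the determinant character. It is projective, because scalars act trivially on $U$ and with weight one on the vectors. By the Hilbert--Mumford criterion, a semistable collection of vectors lies in no proper subobject, so only the identity automorphism fixes it. Every basis is semistable. Hence $P$ is open in a vector bundle over $X_\gamma$ and maps onto $X_\gamma$.

\subsection{Curves}\label{heinloth} For $\cA=\Coh(C)$ a class is a pair $(n,d)$ of rank and degree. We use Heinloth's theorem \cite{He}. If $n>0$, then $\HH(X_{n,d})$ is the free supercommutative algebra on the K\"unneth components of positive degree of the Chern character of the universal sheaf. If $n=0$, then pullback by direct sum identifies $\HH(X_{0,d})$ with the $\mathfrak{S}_d$ invariants in $\HH(C\times\BGm)^{\otimes d}$. In the second case the K\"unneth components are power sums, so they again generate.

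\section{Vertex bialgebras}\label{va}

\subsection{} We write a class on $X$ as a function $a(E)$ of the universal object, and pullbacks as substitutions. This takes care of all Koszul signs. The symbol $zE$ means $E$ tensored with a line bundle of first Chern class $z$, via the action of $\BGm$ on $X$. Thus $a(zE)$ is a polynomial in $z$. Put
$$e(zE,wF)\ =\ \sum_{k\ge0}(w-z)^{\chi(E,F)-k}\,c_k(\theta(E,F)).$$
This series is invertible and is multiplicative in $E$ and in $F$. We omit a variable that is set to zero. Joyce's vertex coproduct and Yang--Baxter operator, in the conventions of \cite[\S3]{La}, are
$$Y^\vee(a)\ =\ e(zE_1,E_2)\,a(zE_1\oplus E_2),\qquad S(z)\ =\ \frac{e(zE_1,E_2)}{e(E_2,zE_1)}.$$

\subsection{} A \textbf{product} is a family of even linear maps
$$\mu_{\alpha,\beta}\ :\ \HH(X_\alpha\times X_\beta)\ \longrightarrow\ \HH(X_{\alpha+\beta})$$
which are the identity when $\alpha=0$ or $\beta=0$. It is \textbf{compatible} if it satisfies the bialgebra axiom of \cite[\S3]{La},
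$$Y^\vee\mu\ =\ (\mu\otimes\mu)\,S_{23}(z)\,\sigma_{23}\,(Y^\vee\otimes Y^\vee),$$
where $\sigma_{23}$ swaps the middle factors. On $X_{\gamma_1}\times X_{\gamma_2}$ this says that, for $u\in\HH(X_\alpha\times X_\beta)$,
\begin{multline}\label{axiom}
e(zE_1,E_2)\cdot\mu(u)(zE_1\oplus E_2)\ =\\
\sum(\mu_{\alpha_1,\beta_1}\otimes\mu_{\alpha_2,\beta_2})
\left(\frac{e(zA_1,A_2)\,e(zB_1,B_2)\,e(zB_1,A_2)}{e(A_2,zB_1)}\,u(zA_1\oplus A_2,\,zB_1\oplus B_2)\right).
\end{multline}
The sum is over $\alpha=\alpha_1+\alpha_2$ and $\beta=\beta_1+\beta_2$ with $\alpha_i+\beta_i=\gamma_i$. For curves it is infinite. We require that on each open substack of finite type, each power of $z$ occurs in finitely many terms. The axioms on the unit and covacuum are automatic. So $\HH(X)$ is a braided vertex bialgebra for $\mu$ exactly when $\mu$ is compatible and associative.

When $\dim Y\ge2$ we will use \eqref{axiom} only for sheaves of length at most two. It therefore does not matter how tensor products are completed on the other components.

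\section{Abelian localisation}\label{loc}

\subsection{} In this section $\cA$ has dimension one.

\begin{prop}\label{green} On $X_{\gamma_1}\times\cdots\times X_{\gamma_n}$ we have
\begin{equation}\label{G}
m(u)\Big(\bigoplus z_iE_i\Big)\ =\ \sum\ \Big(\bigotimes m_{\alpha_i,\beta_i}\Big)
\left(\frac{u(\bigoplus z_iA_i,\ \bigoplus z_iB_i)}{\prod_{i\ne j}e(z_iA_i,z_jB_j)}\right),
\end{equation}
summed over $\alpha=\sum\alpha_i$ and $\beta=\sum\beta_i$ with $\alpha_i+\beta_i=\gamma_i$. On an open substack of finite type the sum is finite, and in each cohomological degree \eqref{G} is an identity of rational functions of the $z_i$.
\end{prop}

\begin{proof}
For quivers let $V(E)$ be the underlying vector space. For sheaves restrict to the $k$-regular ones, with $k$ arbitrarily large, and let $V(E)=\mathrm{H}^0(E(k))$. This open condition is preserved by sums and summands. Objects of class $\gamma$ with a basis of $V(E)$ form a smooth scheme $U_\gamma$ of finite type. Put $U=U_{\alpha+\beta}$ and $\widetilde U_{\alpha,\beta}=U\times_X\Ext_{\alpha,\beta}$. The latter is also smooth, and it is proper over $U$.

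Divide the basis into blocks of sizes $\dim V(E_i)$. Let $L$ be the group of block diagonal matrices and $T$ its centre. A point of $U$ is fixed by $T$ exactly when the object splits as a direct sum compatibly with the blocks. A subobject of it is fixed exactly when it is a sum of subobjects of the summands. So $\prod U_{\gamma_i}$ is open and closed in $U^T$, and the fixed locus above it is the finite union $\coprod\prod\widetilde U_{\alpha_i,\beta_i}$.

For a proper equivariant map $p$ of smooth varieties, the Atiyah--Bott formula \cite{AB} gives
$$(p_*a)|_{U^T}\ =\ (p^T)_*\big(a|_{\widetilde U^T}/e(\mathbf{T}_p^{\mathrm{mov}})\big).$$
Apply this to finite dimensional approximations of the Borel construction for $L$. The moving part of $\mathbf{T}_p=\theta(A,B)$ is $\bigoplus_{i\neq j}\theta(z_iA_i,z_jB_j)$, so we get \eqref{G}.
\end{proof}

\begin{cor}\label{exist} Any product satisfying \eqref{proj}, and \eqref{G} for $n=2$, is compatible. In particular the Hall product is compatible.
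\end{cor}

\begin{proof}
Put $(z_1,z_2)=(z,0)$ and multiply \eqref{G} by $e(zE_1,E_2)$. By \eqref{proj} this factor moves inside each term as $e(zA_1\oplus zB_1,A_2\oplus B_2)$. Cancelling $e(zA_1,B_2)$ gives \eqref{axiom}.
\end{proof}

\section{Poles of Euler classes}\label{poles}

\subsection{} Let $\cA$ have dimension one. The \textbf{tautological ring} $\cT_\gamma\subseteq\HH(X_\gamma)$ is generated by the K\"unneth components of $\ch\theta(E,F)$ and $\ch\theta(F,E)$, where $F$ ranges over $X$. By Riemann--Roch, its elements of degree zero are constants. For a curve $\cT_\gamma=\HH(X_\gamma)$: take $F$ to be a skyscraper sheaf and use section \ref{heinloth}.

The generators are additive in $E$, and replacing $E$ by $zE$ multiplies $\ch\theta$ by $\exp(\pm z)$. So if $b$ is tautological then $b(zB_1\oplus B_2)$ lies in $\cT\otimes\cT[z]$.

\begin{lem}\label{span} Let $F$ be a family of objects of class $\delta$ over a connected variety $P$, and put $K=\HH(P)$. The classes $b(zB\oplus F)$ with $b\in\cT_{\beta+\delta}$ span $\cT_\beta\otimes K[z]$ over $K[z]$. The classes $a(zA)$ span $\HH(X_\alpha)[z]$ over $\mathbf{Q}[z]$.
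\end{lem}

\begin{proof}
By graded Nakayama we may set $z=0$ and restrict to a point of $P$. The second claim is then trivial. The first holds because each generator of positive degree restricts to the corresponding generator of $\cT_\beta$.
\end{proof}

\subsection{} Write $\Res$ for the coefficient of $x^{-1}$. Let $A,F$ be families over a smooth projective variety $P$, and represent $\theta(A,F)$ by vector bundles $V^0\to V^1$. The scheme $Z=\mathbf{P}\Hom(A,F)$ of nonzero maps up to scale is the zero locus of $\mathcal{O}(-1)\to V^1$ on $\mathbf{P}(V^0)$. Suppose it has the expected dimension $\dim P+\chi(A,F)-1$. The projective bundle formula then gives, for any polynomial $\varphi$,
\begin{equation}\label{segre}
\mathrm{pr}_*\big(\varphi(c_1\mathcal{O}(-1))\cap[Z]\big)\ =\ -\Res\frac{\varphi(x)}{e(xA,F)}.
\end{equation}

Say that a family $F$ over a connected variety \textbf{detects} an object $A$ if $1/e(zA,F)$ is not a polynomial in $z$. This depends only on the connected component of $X$ containing $A$.

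\begin{prop}\label{detect} If $\cA$ is projective, each object of class $\alpha\neq0$ is detected by a family of some class $\delta$ with $|\delta|\le|\alpha|$.
\end{prop}

\begin{proof}
There are countably many maps $p$, all between smooth stacks. By generic smoothness we may move $A$ in its component so that it is a regular value of all of them. The scheme $\Quot_\delta(A)$ of quotients of class $\delta$ in $\cA$ is then empty or smooth of dimension $\chi(\alpha-\delta,\delta)$.

Choose a nonzero quotient of $A$ whose class $\delta$ has $|\delta|$ minimal. Then every nonzero map from $A$ to an object of class $\delta$ is surjective. Let $P\to X_\delta$ be a smooth map from a connected smooth projective variety whose image contains this quotient, and let $F$ be the resulting family. The space of nonzero maps $A\to F$ is $P\times_{X_\delta}\Quot_\delta(A)$. It is nonempty, of pure dimension
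$$\dim P+\chi(\delta,\delta)+\chi(\alpha-\delta,\delta)\ =\ \dim P+\chi(\alpha,\delta).$$
So $Z=\mathbf{P}\Hom(A,F)$ is nonempty and has the expected dimension.

Let $k$ be the least generic fibre dimension of a component of $Z$ over its image in $P$. Consider the pushforward of $c_1(\mathcal{O}(1))^k\cap[Z]$. A component with fibre dimension $k$ contributes a positive multiple of its image, and the others contribute zero. The result is a nonzero effective cycle on a projective variety, so it is nonzero in cohomology. By \eqref{segre}, $z^{-k-1}$ occurs in $1/e(zA,F)$.
\end{proof}

\subsection{} The next statement is known in many cases, for instance \cite{ES,Be} and \cite[Theorem 4.4]{KLMP}. We include a uniform proof.

\begin{prop}\label{taut} If $\cA$ is projective then $\HH(X_\gamma)=\cT_\gamma$. In particular $X_\gamma$ is connected.
\end{prop}

\begin{proof}
We show by induction on $|\alpha|$ that $m$ sends $\HH(X_\alpha)\otimes\cT_\beta$ into $\cT_{\alpha+\beta}$ for all $\beta$. The proposition is the case $\beta=0$. There is nothing to prove for $\alpha=0$.

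Otherwise let $X'$ be a connected component of $X_\alpha$, detected by a family $F$ of class $\delta$ over $P$. Take $a\in\HH(X')$ and $b\in\cT_{\beta+\delta}$, and restrict \eqref{G} for $a\otimes b$ to $X_{\alpha+\beta}\times P$. The left side is a polynomial in $z$. By induction, the terms with $\alpha_2\ne0$ have coefficients in $\cT_{\alpha+\beta}\otimes \HH(P)$. The remaining term is
$$(m\otimes1)\big(u/e(zA,F)\big),\qquad u=a(zA)\,b(zB\oplus F).$$
So its coefficients of negative powers of $z$ lie in $\cT_{\alpha+\beta}\otimes\HH(P)$. By Lemma \ref{span} the same is true for every $u\in\HH(X')\otimes\cT_\beta$.

The coefficients of $1/e(zA,F)$ are homogeneous classes on $X'\times P$. The coefficient of some negative power has a nonzero component in $\mathrm{H}^0(X')\otimes\HH(P)$. Its slant product with a suitable homology class of $P$ is therefore $1$. Hence $m(u)\in\cT_{\alpha+\beta}$.
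\end{proof}

\section{The main theorem}\label{mainsect}

\subsection{} The inductive step of the uniqueness proof is the following.

\begin{lem}\label{key} Let $\cA$ be projective or $\Coh(C)$, and let $\mu$ be a compatible product. Let $F$ be a family of class $\delta$ over a connected variety $P$, and let $A_0,B_0$ be objects of classes $\alpha,\beta$. Then $\mu_{\alpha,\beta}=m_{\alpha,\beta}$ in each of the following situations.
\begin{enumerate}[label=\roman*)]
\item The series $1/e(zA_0,F)$ is not a polynomial, and in \eqref{axiom} for the pair $(\alpha,\beta+\delta)$, restricted to $X_{\alpha+\beta}\times P$, each term with $\alpha_2\ne0$ is the same for $\mu$ and $m$.
\item The series $1/e(F,zB_0)$ is not a polynomial, and in \eqref{axiom} for the pair $(\alpha+\delta,\beta)$, restricted to $X_{\alpha+\beta}\times P$, each term with $\beta_2\ne0$ is the same for $\mu$ and $m$.
\end{enumerate}
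\end{lem}

\begin{proof}
Put $D=\mu_{\alpha,\beta}-m_{\alpha,\beta}$. In case i), subtract the equations \eqref{axiom} for $\mu$ and $m$. Only the term with $A_2=0$ and $B_2=F$ survives on the right. It follows that
\begin{equation}\label{poly}
\frac{1}{e(zE,F)}\,(D\otimes1)\big(u\cdot e(zB,F)\big)
\end{equation}
is a polynomial in $z$ when $u=a(zA)\,b(zB\oplus F)$. All classes are tautological, so by Lemma \ref{span} it is a polynomial for every $u\in\HH(X_\alpha\times X_\beta)$.

The Euler classes are homogeneous if $z$ has degree two. So every homogeneous component of $D$ has the same property, and we may assume that $D$ is homogeneous. Suppose that $u$ is homogeneous and $D(u)\ne0$. The stacks $X_\gamma$ are connected, so the part of \eqref{poly} of lowest degree along $X_{\alpha+\beta}$ is
$$D(u)\otimes\frac{e(zB_0,F)}{e(zA_0\oplus zB_0,F)}\ =\ D(u)\otimes\frac1{e(zA_0,F)}.$$
This is not a polynomial, a contradiction.

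In case ii) the surviving term has $A_2=F$ and $B_2=0$. The factor $e(zB,F)$ in \eqref{poly} is replaced by $e(zA,F)e(zB,F)/e(F,zB)$. The lowest part is now $D(u)\otimes 1/e(F,zB_0)$, and we conclude in the same way.
\end{proof}

\begin{theorem}\label{main} \hfill
\begin{enumerate}[label=\arabic*)]
\item If $\cA$ is $\Rep Q$, or $\Coh(C)$ for a smooth projective curve, or a projective category of dimension one, then the Hall product is the unique compatible product on $\HH(X)$.
\item If $\dim Y\ge2$ and $\cA\subseteq\Coh(Y)$ contains all skyscraper sheaves, there is no compatible product on $\HH(X)$.
\item There is a category of dimension one with two different compatible associative products.
\end{enumerate}
\end{theorem}

\subsection{Proof of 1)} The Hall product is compatible by Corollary \ref{exist}. Let $\mu$ be any compatible product.

\subsubsection{Quivers} Induct on the total dimension of $\alpha+\beta$, with $\alpha,\beta\neq0$. The right side of \eqref{axiom} on $X_\alpha\times X_\beta$ involves only products of smaller total dimension. So it determines $\oplus^*\mu(u)$. The map $\oplus^*$ is injective, being an inclusion of rings of partially symmetric polynomials.

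\subsubsection{Projective categories} Induct on $|\alpha|$, for all $\beta$ at once, and take $F$ from Proposition \ref{detect}. In a term with $\alpha_2\ne0$ we have $|\alpha_1|<|\alpha|$. Moreover either $\beta_2=0$, or $|\alpha_2|<|\delta|\le|\alpha|$. So both tensor factors are the same for $\mu$ and $m$, and Lemma \ref{key} i) applies.

\subsubsection{Curves} Here subsheaves form infinite descending chains, so we order the induction differently.

First let $\alpha$ be torsion of length $l>0$, and induct on $l$ for all $\beta$. Let $F$ be the family of skyscraper sheaves over $P=C$. The complex $\theta(A_0,F)$ has rank zero and degree $-l$, so $F$ detects $A_0$. The only term with $\alpha_2\ne0$ has $\alpha_2=\delta$ and $\beta_2=0$, and is covered by induction. Lemma \ref{key} i) gives $\mu_{\alpha,\beta}=m_{\alpha,\beta}$. The same argument with part ii) shows that $\mu_{\alpha,\beta}=m_{\alpha,\beta}$ whenever $\beta$ is torsion.

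Now induct on the rank $r>0$ of $\alpha$. Let $F$ be a single line bundle, of degree so large that $\chi(A_0,F)>0$. Then $1/e(zA_0,F)=(-z)^{-\chi(A_0,F)}$ is not a polynomial. Consider a term with $\alpha_2\neq0$. If $\alpha_2$ is torsion then $\mu_{\alpha_2,\beta_2}=m_{\alpha_2,\beta_2}$, which vanishes at $F$ because $F$ has no torsion. If $\alpha_2$ has rank one, then $\beta_2$ is torsion and $\alpha_1$ has rank $r-1$. In both cases the term is the same for $\mu$ and $m$, and Lemma \ref{key} i) applies. \qed

\subsection{Proof of 2)} Let $d=\dim Y\ge2$ and let $\delta$ be the class of a point. The classical stack $X_\delta$ is $Y\times\BGm$; let $x$ be the first Chern class of the tautological line bundle on $\BGm$. Suppose $\mu$ is compatible. Apply \eqref{axiom} to $u=x^{d-1}\otimes1$ on $X_\delta\times X_\delta$, and restrict to $Y\times Y$.

There are two terms, and in both the products are identity maps. The term with $A_1=E_1$ is $z^{d-1}$. The term with $A_2=E_2$ is a multiple of $x(E_2)^{d-1}$, so it restricts to zero. Hence $z^{d-1}/e(zE_1,E_2)$ is a polynomial with coefficients in $\HH(Y\times Y)$.

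By Riemann--Roch, $\ch\theta=(-1)^d[\Delta]+(\text{higher terms})$ on $Y\times Y$, where $\Delta$ is the diagonal. So
$$\frac1{e(zE_1,E_2)}\ =\ 1+(d-1)!\,[\Delta]\,(-z)^{-d}+O(z^{-d-1}).$$
Since $[\Delta]\ne0$, this is a contradiction. \qed

\subsection{Proof of 3)}

\subsubsection{} Let $Q_0$ have arrows $a:1\to2$, $b:2\to3$ and $c:1\to3$. Let $\cA_0$ consist of the representations with $\dim V_1=\dim V_3$ for which some linear combination of $ba$ and $c$ is invertible. These are the semistable representations for $\dim V_1-\dim V_3$, so $\cA_0$ is projective. Write $m_0$ for its Hall product, and $[V,V']$ for $V^\vee\boxtimes V'$. The K-theory class of its Ext complex is
$$\theta_0\ =\ \sum_i[V_i,V_i]-[V_1,V_2]-[V_2,V_3]-[V_1,V_3].$$
By Proposition \ref{taut} the classes $\ch V_i$ generate the cohomology.

\begin{lem} For $\cA_0$, there is a ring automorphism $\tau$ of each $\HH(X_\gamma)$ which fixes $\ch V_1$ and $\ch V_3$ and sends $\ch V_2$ to the Chern character of $\tau V_2:=V_2+V_3-V_1$.
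\end{lem}

\begin{proof}
For $\gamma=(0,1,0)$ and $(1,0,1)$ take the identity. For $\gamma=(1,1,1)$ the unstable locus is $\{a=c=0\}\cup\{b=c=0\}$. So with $x_i=c_1(V_i)$ and $\eta=x_3-x_1$,
$$\HH(X_\gamma)\ =\ \mathbf{Q}[x_1,x_2,x_3]\big/\big(\eta(x_2-x_1),\ \eta(x_3-x_2)\big).$$
Here $\eta^2=0$, and $x_2\mapsto x_2+\eta$ is the required automorphism.

No other class contains a simple object. Indeed if $V_1\neq0$, an eigenvector of the pencil spanned by $ba$ and $c$ generates a subobject of class $(1,0,1)$ or $(1,1,1)$. If $V_1=0$ the object is a sum of objects of class $(0,1,0)$. As $X_\gamma$ is irreducible, for any other $\gamma\ne 0$ some map $p:\Ext_{\alpha,\beta}\to X_\gamma$ with $\alpha,\beta\ne0$ is surjective. It is projective, so a power of a relatively ample class pushes forward to a nonzero constant. Hence $p^*=\pi^*\oplus^*$ is injective.

By induction, $\oplus^*$ embeds $\HH(X_\gamma)$ in a tensor product of the three rings above. The automorphism $\tau$ of that tensor product acts on the $\ch V_i$ as required. So it and its inverse preserve the image.
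\end{proof}

\subsubsection{} Form $Q$ from $Q_0$ by adding two loops at $2$, an arrow $1\to3$ and an arrow $3\to1$. Let $\cA$ consist of the representations whose restriction to $Q_0$ lies in $\cA_0$. It has dimension one. Its moduli stack is a vector bundle over that of $\cA_0$, so has the same cohomology. Put
$$N=2[V_2,V_2]+[V_1,V_3]+[V_3,V_1],\qquad N'=2[V_1,V_1]+[\tau V_2,V_2]+[V_2,\tau V_2].$$
Expanding $\tau V_2$ shows that the Ext complex of $\cA$ has class
$$\theta\ =\ \theta_0-N\ =\ \tau\theta_0-N'.$$

By the lemma, $\tau V_2$ has no Chern classes above its rank. So $N'$ has a polynomial Euler class $e(N')$, multiplicative in both arguments. The automorphism $\tau$ commutes with $\oplus^*$ and with $E\mapsto zE$, as one sees on generators. Hence $\tau m_0\tau^{-1}$ is associative, and satisfies \eqref{proj} and \eqref{G} for $\tau\theta_0$. By multiplicativity of $e(N')$, the product
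$$\mu(u)\ =\ \tau m_0\tau^{-1}\big(e(N')\,u\big)$$
is associative, and satisfies \eqref{proj} and \eqref{G} for $\tau\theta_0-N'=\theta$. It is compatible by Corollary \ref{exist}.

Take $\alpha=(0,1,0)$ and $\beta=(1,0,1)$, where $e(N')=1$. In both categories $p$ is the inclusion of the divisor $\{b=0\}$. So $m(1)=x_3-x_2$, while $\mu(1)=\tau(x_3-x_2)=x_1-x_2$. These are different. \qed

\section{Explicit computations}\label{explicit}

\subsection{} Let $\cA=\Coh(C)$, with $C$ of genus $g$. Write $\omega\in\mathrm{H}^2(C)$ for the class of a point and $\kappa=(g-1)\omega$. A subscript $0$ on a class over $C$ denotes its restriction to a fixed point of $C$. Poincar\'e bundles are normalised to be trivial at that point.

Let $R$ be a finite dimensional local supercommutative $\mathbf{C}$-algebra with maximal ideal $\mathfrak{m}$. Let $W(x)=\sum w_jx^j$ be a polynomial with even coefficients in $\HH(C)\otimes\mathfrak{m}$, and put
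$$\langle W,A\rangle\ =\ \sum_j j!\int_C w_j\ch_j(A).$$
Let $E$ be the universal sheaf of rank $n$ and degree $d$, and fix $0\le r\le n$. Define
$$Z(E,W)\ =\ \sum_k q^k\,p_*\exp\langle W,A\rangle,$$
where the $k$th term integrates over the subsheaves $A\subseteq E$ of rank $r$ and degree $k$. By \eqref{proj},
$$m\big(\exp\langle W_1,A\rangle\exp\langle W_2,B\rangle\big)\ =\ \exp\langle W_2,E\rangle\cdot[q^k]\,Z(E,W_1-W_2).$$
By section \ref{heinloth}, every Hall product is a linear combination of Taylor coefficients of these expressions.

\subsubsection{} Define series with coefficients in $\HH(C\times X_{n,d})\otimes R$ by
$$c_E(x)=\sum_j(-1)^jc_j(E)\,x^{n-j},\qquad f(x)=(-1)^{n-r-1}q\,\exp(W'(x))\,c_E(x).$$
Then $\lambda=\log(1-f)$ and $\Li_2(f)=\sum_{j\ge1} f^j/j^2$ are power series in $q$ whose coefficients are Laurent series in $x^{-1}$. Write $\lambda=\lambda_++\lambda_-$, where $\lambda_-$ collects the negative powers of $x$. For the Poincar\'e bundle $L$ on $C\times J$, with $J=\Pic^0(C)$, put
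$$V(x)\ =\ \int_J\frac{\exp\langle W,xL\rangle}{e(xL,E)}.$$

For $n>0$, the equation $f_0(x)=1$ has $n$ simple solutions $\zeta q^{-1/n}(1+O(q^{1/n}))$ modulo $\mathfrak{m}$, where $\zeta^n=(-1)^{n-r-1}$. They lift uniquely to solutions $x_1,\dots,x_n$, which are Laurent series in $q^{1/n}$. For $n=0$ this list is empty.

\begin{theorem}\label{formula} For all $g$, $n$, $d$ and $r$,
\begin{multline}\label{closed}
Z(E,W)\ =\ \exp\left(\int_C\Res\Big(\Li_2(f)+\kappa\,(\lambda_+-W')\,\lambda_-'\Big)\right)\\
\times\sum_{\substack{I\subseteq\{1,\dots,n\}\\|I|=r}}\ \prod_{\substack{i,j\in I\\ i\ne j}}(x_i-x_j)^{1-g}\
\prod_{i\in I}\frac{-V(x_i)}{f_0'(x_i)}\,\exp\big((2-2g)\,\lambda_{-,0}(x_i)\big).
\end{multline}
\end{theorem}

We first prove this on sums of line bundles, and then add skyscraper sheaves one at a time.

\subsection{Reduction to split sheaves} Let $T$ be the family of skyscraper sheaves over a second copy of $C$, twisted by a line bundle of degree $1-g$ on that copy. Then $\ch T$ is the diagonal class $\Delta$, which satisfies $\Delta^2=-2\kappa\Delta$. Consider the families
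\begin{equation}\label{test}
E\ =\ \bigoplus_{i=1}^n a_iM_i\ \oplus\ \bigoplus_{j=1}^N y_jT_j\qquad\text{over }\ \prod_i\Pic^{d_i}(C)\times C^N,
\end{equation}
where the $M_i$ are Poincar\'e bundles, $a_i,y_j$ are equivariant parameters, and $\sum d_i+N=d$.

These families separate classes in $\HH(X_{n,d})$. For $n=0$ this is section \ref{heinloth}. For $n>0$, fix the line bundles and put $a_i=0$. The free generators become the power sums of a basis of the positive degree part of $\HH(C)[y]$. A nonzero polynomial in these power sums is nonzero for large $N$.

\subsubsection{} On \eqref{test}, $Z$ is a polynomial in $a_i$, $y_j$ and $q^{\pm1}$. Indeed, for $k\gg0$ there are no subsheaves, and for $k\ll0$ there are none or the pushforward has negative degree. We may specialise $a_i,y_j$ to distinct complex numbers. All coefficients then lie in a finite dimensional local algebra, and
$$c_E(x)\ =\ \prod_i(x-v_i)\cdot\exp\Big(-\sum_j\frac{\Delta_j}{x-y_j}\Big),\qquad v_i=a_i+c_1(M_i).$$
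So $f$ and $V$ are rational functions of $x$.

Fix a disc about $0$ containing all $a_i,y_j$. Take $q\ne0$ so small that, modulo nilpotents, $|f|<1$ on the closed disc and $f=1$ has simple roots. The right side of \eqref{closed} is the expansion at $q=0$ of the same expression read analytically. That is, $\Res$ is the integral $\frac1{2\pi i}\oint dx$ round the disc, $\lambda_-$ is the sum of the principal parts of $\lambda$ at the $y_j$, and the $x_i$ are the roots of $f_0=1$, which lie outside the disc. We prove this analytic form by induction on $N$, for all $R$ and $W$.

\subsubsection{} We record three consequences of Riemann--Roch. Put $\ell(v)=v\log v-v$. For families of line bundles $L',M$ and $v=a+c_1(M)-x-c_1(L')$, we have $\ch\theta(xL',aM)=\int_C\exp(v)(1-\kappa)$. Hence
\begin{equation}\label{rr1}
e(xL',aM)\ =\ \exp\int_C\big(\ell(v)-\kappa\log v\big).
\end{equation}
For Poincar\'e bundles this equals $(a-x)^{\deg M-\deg L'+1-g}\exp(-\Theta/(a-x))$, where $\Theta$ is the theta class pulled back by the difference map. For any families $A,B$,
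\begin{equation}\label{rr2}
e(A,yT)=c_A(y-\kappa),\qquad 1/e(yT,B)=(-1)^{\operatorname{rk}B}\,c_B(y+\kappa).
\end{equation}
Here classes on $C$ are placed on the copy that parametrises $T$.

\subsection{Sums of line bundles}\label{bundles} Let $N=0$. Then $\lambda_-=0$ and the first factor of \eqref{closed} is $1$.

Apply \eqref{G}. In a nonzero term, $A_i=M_i(-D_i)$ for $i$ in an $r$-element set $I$, and $A_i=0$ otherwise. The denominator is
$$\prod_{i\in I,\ j\ne i}e(a_iA_i,a_jM_j)\ \Big/\prod_{i,j\in I,\ i\ne j}e(a_iA_i,a_jA_j).$$
Let $L_i$ be the Poincar\'e bundle of degree $k_i=\deg A_i$. The effective divisors $D_i$ are parametrised by $\mathbf{P}\Hom(L_i,M_i)$, which has the expected dimension. By \eqref{segre}, integrating over them amounts to replacing $a_iA_i$ by $s_iL_i$, dividing by $e(s_iL_i,a_iM_i)$, integrating over $J$, and taking minus the residue at $s_i=a_i$. We may also allow $k_i>d_i$, since then the residue vanishes by \eqref{rr1} and $\Theta^{g+1}=0$.

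Formula \eqref{rr1} gives
\begin{gather*}
e(s_iL_i,s_jL_j)\,e(s_jL_j,s_iL_i)=(-1)^{k_i+k_j}\big((s_i-s_j)(s_j-s_i)\big)^{1-g},\\
(-1)^{(r-1)k_i}q^{k_i}\int_J\frac{\exp\langle W,sL_i\rangle}{e(sL_i,E)}=f_0(s)^{k_i}V(s).
\end{gather*}
So for any large $K$, with small circles round the $a_i$ as contours,
$$Z\ =\ \sum_I\ \sum_{k_i\le K}\ \oint\ \prod_{i\neq j}(s_i-s_j)^{1-g}\prod_{i\in I}\Big(-f_0(s_i)^{k_i}V(s_i)\frac{ds_i}{2\pi i}\Big).$$
For large $|q|$ we can sum on these circles: $\sum_{k\le K}f_0^k=f_0^{K+1}/(f_0-1)$. The function $f_0^{K+1}V$ is regular at $a_i$. So the only pole inside the $i$th circle is the simple root of $f_0=1$ near $a_i$. Taking residues gives \eqref{closed} for large $|q|$. Its right side is symmetric in the roots, so both sides are rational in $q$, and they also agree for small $q$.

\subsection{The summands as exponentials} Return to general $N$. Write $Z_I$ for the $I$th summand of \eqref{closed}, including the first factor. Near $x_i$ define
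$$U(x)\ =\ W(x)+x\log\big((-1)^{r-1}q\big)-\sum_j\ell(v_j-x)-\sum_j\Delta_j\log(y_j-x).$$
Then $\exp U'=f$. Let $\tilde x_i$ be the root of the full equation $f=1$ with $(\tilde x_i)_0=x_i$. Choose the branch of $\log((-1)^{r-1}q)$ so that $U'(\tilde x_i)=0$. With $\xi=c_1(L)$, formulas \eqref{rr1} and \eqref{rr2} give
$$V(x_i)\ =\ \big((-1)^nc_{E,0}(x_i)\big)^{g-1}\int_J\exp\int_CU(x_i+\xi).$$

Let $\xi_i$ be the $\mathrm{H}^1(C)$ component of $\tilde x_i$. Since $C$ has no cohomology above degree two, Taylor expansion at the critical point $\tilde x_i$ gives exactly
$$U(x_i+\xi)\ =\ U(\tilde x_i)+\tfrac12f_0'(x_i)(\xi-\xi_i)^2.$$
We have $\frac12\int_C\xi^2=-\Theta$ and $\int_J\exp(t\Theta)=t^g$. Integration over $J$ takes the top coefficient in an exterior algebra, so it is unchanged by translating $\xi$. Therefore
$$\int_J\exp\int_CU(x_i+\xi)\ =\ (-f_0'(x_i))^g\exp\int_CU(\tilde x_i).$$
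It follows that $Z_I=\exp\int_C(\mathcal{F}+\kappa\,\mathcal{G})$, where
\begin{align*}
\mathcal{F}&=\Res\Li_2(f)+\sum_{i\in I}U(\tilde x_i),\\
\mathcal{G}&=\Res\,(\lambda_+-W')\lambda_-'+\sum_{i\in I}\Big(\log\big((-1)^{n+1}f'c_E\big)-2\lambda_-\Big)(\tilde x_i)-\sum_{i,j\in I,\ i\ne j}\log(\tilde x_i-\tilde x_j).
\end{align*}

\subsection{Adding a point} Assume \eqref{closed} for $E$. We prove it for $E\oplus yT$, with $y$ in the disc. Put $c=c_E$ and
$$Z^*(y)\ =\ \sum_kq^kp_*\frac{\exp\langle W,A\rangle}{c_A(y)}\ =\ y^{-r}Z\big(E,\,W-\Delta\log(1-x/y)\big),$$
a series in $y^{-1}$. The inductive hypothesis applies to it to every finite order in $y^{-1}$, after enlarging $R$. In \eqref{G}, the sheaf $T$ lies either in the quotient or in the subobject. By \eqref{rr2} and $\langle W,yT\rangle=W'(y)$, this gives
\begin{equation}\label{recursion}
Z(E\oplus yT,W)\ =\ Z^*(y-\kappa)\ -\ f(y)\Big(1+\kappa\frac{c'(y)}{c(y)}\Big)Z^*(y+\kappa).
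\end{equation}
We will show that each $Z_I$ satisfies \eqref{recursion} as an identity of rational functions of $y$. This completes the induction.

\subsubsection{} Deform the data by nilpotent parameters $t_1,t_2$:
$$c\ \longmapsto\ c\cdot\exp\big(-t_1/(x-y)\big),\qquad W\ \longmapsto\ W+t_2\log(y-x).$$
Adding $yT$ is the substitution $t_1=\Delta$, with $y$ \emph{inside} the contour. Forming $Z^*(y)$ is the substitution $t_2=-\Delta$, with $y$ large and so \emph{outside} the contour. Let $\partial_1,\partial_2$ be the derivatives at zero, each taken with its own position of $y$ and then continued in $y$.

The function $U$ changes by $(t_2-t_1)\log(y-x)$, and $\log f$ changes by $(t_2-t_1)/(x-y)$. Since the $\tilde x_i$ are critical points of $U$,
$$\mathsf{a}:=\exp\partial_2\mathcal{F}=\exp(\lambda_-(y))\prod_{i\in I}(y-\tilde x_i),\qquad
\mathsf{b}:=\exp\partial_1\mathcal{F}=\frac{\exp(\lambda_+(y))}{\prod_{i\in I}(y-\tilde x_i)}.$$
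Thus $\mathsf{ab}=1-f(y)$. These functions are rational in $y$, and so are $\partial_j^2\mathcal{F}$ and $\partial_j\mathcal{G}$, which are built from residues and values of rational functions.

Apply Taylor's formula, using $\Delta^2=-2\kappa\Delta$ and $\kappa^2=0$. The two substitutions multiply $Z_I$ by
$$\mathsf{b}\,\big(1+\kappa(\partial_1\mathcal{G}-\partial_1^2\mathcal{F})\big)\qquad\text{and}\qquad
\mathsf{a}^{-1}\big(1-\kappa(\partial_2\mathcal{G}+\partial_2^2\mathcal{F})\big)$$
respectively. Replacing $y$ by $y\mp\kappa$ multiplies the second by $1\pm\kappa\,\mathsf{a}'/\mathsf{a}$. Put $\rho=f/(1-f)$. Then \eqref{recursion} for $Z_I$ follows from $\mathsf{ab}=1-f$ together with the identity
\begin{equation}\label{last}
(\partial_1+\partial_2)\mathcal{G}\ =\ (\partial_1^2-\partial_2^2)\mathcal{F}+(1+2\rho)\frac{\mathsf{a}'}{\mathsf{a}}-\rho\,\frac{c'}{c},
\end{equation}
in which all functions are evaluated at $y$.

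\subsubsection{} It remains to prove \eqref{last}. The quantities $f$, $U$ and $\tilde x_i$ depend only on $t_2-t_1$. So the only contributions to $\partial_1+\partial_2$ and $\partial_1^2-\partial_2^2$ are the residue at $x=y$ by which the two contours differ, and the explicit occurrences of $c$ and $W$ in $\mathcal{G}$. We have $\partial_1\lambda(x)=\rho(x)/(x-y)$. Hence
\begin{align*}
(\partial_1^2-\partial_2^2)\mathcal{F}&\ =\ \Res_{x=y}\frac{\rho(x)}{(x-y)^2}\ =\ \rho',\\
(\partial_1+\partial_2)\big(\log c(\tilde x_i)-2\lambda_-(\tilde x_i)\big)&\ =\ \frac{1+2\rho}{y-\tilde x_i},
\end{align*}
where the second line uses $\lambda_-(\tilde x_i)=\Res\big(\lambda(x)/(\tilde x_i-x)\big)$.

Integrating by parts, the first variation of $\Res\,(\lambda_+-W')\lambda_-'$ is
$$\Res\big(\delta\lambda\cdot(\lambda_-'-\lambda_+'+W'')-\delta W'\cdot\lambda_-'\big).$$
So $\partial_1+\partial_2$ sends this term of $\mathcal{G}$ to
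$$\rho\,(\lambda_-'-\lambda_+'+W'')+\lambda_-'\ =\ (1+2\rho)\lambda_-'+\rho'-\rho\,c'/c.$$
Here we used $\lambda'=-\rho f'/f$, $\rho'=\rho(1+\rho)f'/f$ and $f'/f=W''+c'/c$. The other terms of $\mathcal{G}$ contribute zero. Since $\mathsf{a}'/\mathsf{a}=\lambda_-'+\sum_{i\in I}(y-\tilde x_i)^{-1}$, adding these contributions gives \eqref{last}. This proves Theorem \ref{formula}. \qed

\end{document}
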